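\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\weak}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}
\numberwithin{equation}{section}

\begin{document}

\title[Localization and indefinite elliptic problems]{Localization and indefinite semilinear elliptic problems: a short proof of Schneider's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{compact embeddings, indefinite nonlinearities, symmetry, partition of unity}
\subjclass[2020]{35J61, 35J20, 46E35}

\begin{abstract}
We give a short proof of Schneider's existence theorems for $-\Delta u=h(x)u^{p-1}$ in $\R^N$, where $p>2$ and $h$ may change sign. One application of H\"older's inequality on a finite cover replaces concentration compactness, and the solution is found by direct maximization. We also prove his criterion for compact embeddings of $D^{1,2}(\R^N)$ into weighted Lebesgue spaces from first principles.
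\end{abstract}

\maketitle

\section{Introduction}

This note concerns the problem
\begin{equation}\label{P}
-\Delta u=h(x)u^{p-1}\ \text{ in }\R^N,\qquad u\ge0,\quad 0\neq u\in E:=D\cap L^p(|h|).
\end{equation}
Here $N\ge3$ and $L^p(k):=L^p(\R^N,k\,dx)$. For an open set $U$, the space $D^{1,2}(U)\subset L^{2^*}$, $2^*=\frac{2N}{N-2}$, is the completion of $C_c^\infty(U)$ in the norm $\|u\|:=\|\nabla u\|_2$, and $D:=D^{1,2}(\R^N)$. The space $E$ carries the sum of its two norms. Solutions are understood weakly, with test functions in $E$. Put
\[
J(u):=\int h|u|^p,\qquad I(u):=\frac12\|u\|^2-\frac1pJ(u).
\]
A compact group $G\subset O(N)$, possibly trivial, acts on functions by $g_*u:=u\circ g^{-1}$, and $D_G$, $E_G$ are the subspaces of invariant functions. Our standing assumptions are
\begin{gather}
p>2,\qquad h\in L^1_{loc},\qquad g_*h=h\ \text{ for all }g\in G,\label{H1}\\
J(v)>0\ \text{ for some }v\in E_G.\label{H2}
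\end{gather}

Following Smets \cite{Sm} and Schneider \cite{Sch}, we attach local Sobolev constants to a weight $k\ge0$. Let $U_r(x):=B_r(x)$ for $x\in\R^N$, let $U_r(\infty):=\{|y|>1/r\}$, and set
\[
S_k(U):=\inf\Big\{\|u\|^2: u\in D^{1,2}(U),\ \int k|u|^p=1\Big\},\qquad
S_k^x:=\lim_{r\to0}S_k(U_r(x)),
\]
with $\inf\emptyset=\infty$. Write $|G_x|$ for the number of points in the orbit of $x$, with $|G_\infty|:=1$, and $h^\pm:=\max(\pm h,0)$. The critical energy is
\[
c_0:=\Big(\frac12-\frac1p\Big)\inf_{x\in\R^N\cup\{\infty\}}|G_x|\,(S^x_{h^+})^{\frac p{p-2}}.
\]

Problem \eqref{P} was treated for radial sign-changing $h$ by Rother \cite{Ro}, and for $p=2^*$ and bounded symmetric $h$ by Bianchi, Chabrowski and Szulkin \cite{BCS}. The general result is due to Schneider \cite[Thms.~4.3 and 4.4]{Sch}.

\begin{varthm}[Theorem \ref{main}]
Assume \eqref{H1}, \eqref{H2} and one of the following.
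\begin{itemize}
\item[(a)] The embedding $D_G\to L^p(h^+)$ is compact.
\item[(b)] The embedding $D\to L^p(h^+)$ is continuous, and some $v\in E_G$ satisfies $J(v)>0$ and $\max_{t\ge0}I(tv)\le c_0$.
\end{itemize}
Then \eqref{P} has a weak solution in $E_G$.
\end{varthm}

The proof in \cite{Sch} has three parts: a weighted version of the concentration compactness lemma of Lions \cite{Lio}, an analysis of Palais--Smale sequences, and the mountain pass theorem with additional deformation arguments. Later work on related problems with rough symmetric weights also relies on limiting measures and their atoms; see Anoop and Das \cite{AD} and Kumar and Sarkar \cite{KS}.

None of these three parts is needed here. Section \ref{sec:loc} proves a single inequality for invariant functions, and Section \ref{sec:ex} uses it to maximize $J$ on the unit sphere of $D_G$. These two sections form the entire proof. Their tools are the inequalities of H\"older and Sobolev, Rellich's theorem, the convergence theorems for integrals, and averaging over $G$.

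Our approach combines several classical ideas. Almost sharp Sobolev inequalities obtained from a partition of unity go back to Aubin \cite{Au}. The closest to ours are that of Akutagawa, Carron and Mazzeo \cite[\S1.2]{ACM}, which involves local Sobolev constants but no group, and that of Hebey and Vaugon \cite{HV}, which involves orbit sizes on a compact manifold. The point of our version is that the orbit factor comes directly from H\"older's inequality. The cover need not be invariant, and finite orbits, infinite orbits and the point at infinity are handled together. The maximization is Lieb's missing mass argument \cite{Lie,BL}. Constrained variational problems with indefinite homogeneous nonlinearities appear, for instance, in \cite{BCN}.

To verify (a), Schneider gave the following criterion \cite[Thm.~2.1]{Sch}.

\begin{varthm}[Theorem \ref{compact}]
Let $q>2$ and let $k\ge0$ be measurable. The embedding $D\to L^q(k)$ is compact if and only if the quantity $\rho^{-(N-2)q/2}\int_{B_\rho(x)}k$ is bounded, tends to zero uniformly as $\rho\to0$, and tends to zero uniformly as $R\to\infty$ when $k$ is restricted to $\{|y|\ge R\}$.
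\end{varthm}

His proof quotes the trace inequality of Adams \cite{Ad} and a local compactness theorem of Maz'ya \cite[\S1.4]{Ma}. In Section \ref{sec:comp}, which is independent of the existence proof, we derive the former in a few lines and avoid the latter. The multiplicity and nonexistence results of \cite{Sch} are not discussed.

\section{Compactness}\label{sec:comp}

Let $q>2$ and $\alpha:=\frac{N-2}2$. For measurable $k\ge0$ put
\[
[k]:=\sup_{x\in\R^N,\ \rho>0}\rho^{-\alpha q}\int_{B_\rho(x)}k .
\]
In this section $C$ denotes constants depending only on $N$ and $q$. We begin with Adams' inequality. The splitting of scales in the proof is in the spirit of Hedberg \cite{He} and of the layer cake proof of the Hardy--Littlewood--Sobolev inequality in \cite[Thm.~4.3]{LL}.

\begin{lemma}\label{adams}
If $[k]<\infty$, then $\int k|u|^q\le C[k]\,\|u\|^q$ for all $u\in D$.
\end{lemma}

\begin{proof}
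By Fatou's lemma and homogeneity we may assume $u\in C_c^\infty$, $[k]=1$ and $\int k|u|^q=1$. We must show $1\le C\|u\|^2$. Let $d\mu:=k\,dx$ and $f:=|u|^{q-1}$. Integration along rays and scaling give, respectively,
\[
|u(x)|\le C\int\frac{|\nabla u(z)|}{|x-z|^{N-1}}\,dz,\qquad
\int\frac{dz}{|x-z|^{N-1}|y-z|^{N-1}}=\frac C{|x-y|^{2\alpha}} .
\]
By the Cauchy--Schwarz inequality in $z$, and then by symmetry in $x$ and $y$,
\begin{equation}\label{dual}
\begin{split}
1=\Big(\int|u|f\,d\mu\Big)^2&\le C\|u\|^2\iint\frac{f(x)f(y)}{|x-y|^{2\alpha}}\,d\mu(x)\,d\mu(y)\\
&\le2C\|u\|^2\int fV\,d\mu,
\end{split}
\end{equation}
where
\[
V(x):=\int_{\{y:\,|u(y)|\le|u(x)|\}}\frac{f(y)}{|x-y|^{2\alpha}}\,d\mu(y).
\]
Fix $x$ with $t:=|u(x)|>0$. The ball $B=\{y:|x-y|^\alpha<s\}$ has $\mu(B)\le s^q$. So the $\mu$-integral of $f$ over $B\cap\{|u|\le t\}$ is at most $t^{q-1}s^q$. By H\"older's inequality it is also at most $\mu(B)^{1/q}\le s$. Since $|x-y|^{-2\alpha}=2\int_{|x-y|^\alpha}^\infty s^{-3}\,ds$, we get
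\[
V(x)\le2\int_0^{1/t}t^{q-1}s^{q-3}\,ds+2\int_{1/t}^\infty s^{-2}\,ds=\frac{2(q-1)}{q-2}\,|u(x)|.
\]
Hence $\int fV\,d\mu\le C\int|u|^q\,d\mu=C$, and \eqref{dual} gives the claim.
\end{proof}

\begin{theorem}\label{compact}
Let $q>2$ and let $k\ge0$ be measurable. The embedding $D\to L^q(k)$ is compact if and only if
\begin{gather}
[k]<\infty,\label{C1}\\
\lim_{R\to\infty}\,[k\chi_{\R^N\setminus B_R(0)}]=0,\label{C2}\\
\lim_{\delta\to0}\ \sup_{x\in\R^N,\ 0<\rho<\delta}\rho^{-\alpha q}\int_{B_\rho(x)}k=0.\label{C3}
\end{gather}
\end{theorem}

\begin{proof}[Proof (sufficiency)]
If $q\ge2^*$, then $\alpha q\ge N$, and \eqref{C3} forces $k=0$ a.e.\ by Lebesgue's differentiation theorem. So let $q<2^*$. The embedding is continuous by Lemma \ref{adams}. To prove compactness we approximate $k$ by bounded weights with compact support, as is customary for Hardy potentials (cf.\ \cite{AD}).

Given $\eps>0$, choose $R$ and $\delta$ so that the suprema in \eqref{C2} and \eqref{C3} are at most $\eps$. Then choose $T$ so that $\int_{B_R(0)\cap\{k>T\}}k\le\eps\delta^{\alpha q}$, and let $F:=\{|x|\ge R\}\cup\{k>T\}$. Considering $\rho<\delta$ and $\rho\ge\delta$ separately, we find $[k\chi_F]\le2\eps$. By Lemma \ref{adams},
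\[
\int k|w|^q\le T\int_{B_R(0)}|w|^q+C\eps\|w\|^q\qquad(w\in D).
\]
Along a weakly null sequence the first term on the right tends to zero by Rellich's theorem. As $\eps$ is arbitrary, the embedding is compact.
\end{proof}

\begin{proof}[Proof (necessity)]
We use the same test functions as \cite{Sch}. Fix $\phi\in C_c^\infty$ with $\phi=1$ on $B_1(0)$. The functions $\phi_{x,\rho}:=\rho^{-\alpha}\phi((\cdot-x)/\rho)$ all have the same norm in $D$. Hence the family $\{k|\phi_{x,\rho}|^q\}$ is relatively compact in $L^1(\R^N)$. Such a family is bounded, and its integrals are uniformly small outside large balls and on sets of small measure, as one sees from a finite $\eps$-net. Since $k|\phi_{x,\rho}|^q=\rho^{-\alpha q}k$ on $B_\rho(x)$, these three properties give \eqref{C1}, \eqref{C2} and \eqref{C3}.
\end{proof}

\section{A localization Lemma}\label{sec:loc}

For a weight $k\ge0$ write
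\[
|w|_k:=\Big(\int k|w|^p\Big)^{1/p},\qquad
\Sigma_k:=\inf_{x\in\R^N\cup\{\infty\}}|G_x|^{1-\frac2p}\,S_k^x .
\]
If $D\to L^p(k)$ is continuous, then $S_k^x\ge S_k(\R^N)>0$ for all $x$, so $0<\Sigma_k\le\infty$.

\begin{lemma}\label{loc}
Let $p>2$, let $k\ge0$ be $G$-invariant, and let $D\to L^p(k)$ be continuous. For each $0<\sigma<\Sigma_k$ there is a continuous function $W$ with compact support such that
\begin{equation}\label{key}
\sigma|w|_k^2\le\|w\|^2+\int Ww^2\qquad\text{for all }w\in D_G.
\end{equation}
\end{lemma}

\begin{proof}
For each $x\in\R^N\cup\{\infty\}$ choose an integer $1\le m\le|G_x|$ with $m^{1-2/p}S_k^x>\sigma$. For small $r$, the set $U=U_r(x)$ satisfies $m^{1-2/p}S_k(U)>\sigma$, and $m$ of its images under $G$ are pairwise disjoint. By compactness of $\R^N\cup\{\infty\}$, we can cover $\R^N$ by one such exterior domain and finitely many such balls. Call these sets $U_i$ and their integers $m_i$. Then
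\begin{align}
\sigma|u|_k^2&\le m_i^{1-\frac2p}\|u\|^2&&\text{for }u\in D^{1,2}(U_i),\label{L1}\\
\int_{U_i}k|w|^p&\le\frac1{m_i}\,|w|_k^p&&\text{for }w\in D_G,\label{L2}
\end{align}
the second because $k|w|^p$ is invariant.

Take smooth functions $\zeta_i$ supported in $U_i$, each constant outside a ball, without a common zero. Put $\eta_i:=\zeta_i/(\sum_j\zeta_j^2)^{1/2}$. Then $\sum_i\eta_i^2=1$, the function $W:=\sum_i|\nabla\eta_i|^2$ has compact support, and $\eta_iw\in D^{1,2}(U_i)$ for all $w\in D$. For $w\in D_G$, H\"older's inequality gives
\[
\sigma|w|_k^p=\sigma\sum_i\int_{U_i}k\,(\eta_iw)^2|w|^{p-2}
\le\sum_i\sigma|\eta_iw|_k^2\Big(\int_{U_i}k|w|^p\Big)^{1-\frac2p}.
\]
Insert \eqref{L1} and \eqref{L2}. The powers of $m_i$ cancel, leaving
\[
\sigma|w|_k^2\le\sum_i\|\eta_iw\|^2=\|w\|^2+\int Ww^2.
\]
The last equality, known as the IMS formula, follows by expanding the squares, because $\sum_i\eta_i\nabla\eta_i=0$.
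\end{proof}

\section{Existence of nonnegative solutions}\label{sec:ex}

Throughout this section we assume \eqref{H1}, \eqref{H2} and one of the conditions (a), (b) from the introduction. In both cases $D_G\to L^p(h^+)$ is continuous, so
\[
M:=\sup\{J(u):u\in E_G,\ \|u\|=1\}\in(0,\infty),\qquad J(u)\le M\|u\|^p\ \text{ on }E_G.
\]

\begin{lemma}\label{max}
The supremum $M$ is attained by a nonnegative function.
\end{lemma}

\begin{proof}
Put $\Lambda:=0$ in case (a) and $\Lambda:=\Sigma_{h^+}^{-p/2}$ in case (b). Then
\begin{equation}\label{null}
\limsup_{n\to\infty}\int h^+|w_n|^p\le\Lambda\limsup_{n\to\infty}\|w_n\|^p\qquad\text{whenever }w_n\weak0\text{ in }D_G.
\end{equation}
In case (a) this is the hypothesis. In case (b) apply \eqref{key} to $w_n$, note that $\int Ww_n^2\to0$ by Rellich's theorem, and let $\sigma\uparrow\Sigma_{h^+}$.

In case (a) we have $\Lambda<M$. In case (b),
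\[
\max_{t\ge0}I(tv)=\Big(\frac12-\frac1p\Big)\Big(\frac{\|v\|^p}{J(v)}\Big)^{\frac2{p-2}},\qquad
c_0=\Big(\frac12-\frac1p\Big)\Sigma_{h^+}^{\frac p{p-2}},
\]
so the hypothesis says $\Lambda\le J(v)/\|v\|^p$, and this quotient is at most $M$. If $\Lambda=M$, then $|v|/\|v\|$ is a maximizer. We may therefore assume $\Lambda<M$.

Choose $u_n\in E_G$ with $\|u_n\|=1$ and $J(u_n)\to M$. Replacing $u_n$ by $|u_n|$ and passing to a subsequence, we have $u_n\ge0$, $u_n\weak u$ in $D_G$, and $u_n\to u$ a.e. Let $\tau:=\|u\|^2\in[0,1]$. Then $\|u_n-u\|^2\to1-\tau$. For $T>1$,
\[
u_n^p\le\min(u_n,Tu)^p+\Big(\frac T{T-1}\Big)^p|u_n-u|^p,
\]
since $u_n>Tu$ implies $u_n-u\ge(1-\frac1T)u_n$. Multiply by $h^+$ and integrate. Use dominated convergence for the first term and \eqref{null} for the second, and then let $T\to\infty$. Together with Fatou's lemma for $\int h^-u_n^p$, this yields
\[
M+\int h^-u^p\le\limsup_{n\to\infty}\int h^+u_n^p\le\int h^+u^p+\Lambda(1-\tau)^{p/2}.
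\]
In particular $u\in E_G$, and since $p>2$,
\[
M\le J(u)+\Lambda(1-\tau)^{p/2}\le M\tau+\Lambda(1-\tau).
\]
As $\Lambda<M$, this forces $\tau=1$ and $J(u)=M$.
\end{proof}

\begin{theorem}\label{main}
Under \eqref{H1}, \eqref{H2} and either \textup{(a)} or \textup{(b)}, problem \eqref{P} has a weak solution in $E_G$.
\end{theorem}

\begin{proof}
Let $u\ge0$ be the maximizer from Lemma \ref{max}. The functional $\Phi(w):=M\|w\|^p-J(w)$ is $C^1$ on $E$, nonnegative on $E_G$, and zero at $u$. Hence $\Phi'(u)$ vanishes on $E_G$.

To pass from $E_G$ to $E$ we average, as in \cite{Pa} and \cite[Lem.~4.1]{Sch}. Let $\phi\in E$. The map $g\mapsto g_*\phi$ is continuous from $G$ to $E$, since $G$ acts continuously on unweighted Lebesgue spaces and $|h|^{1/p}g_*\phi=g_*(|h|^{1/p}\phi)$. Its mean $\bar\phi$ with respect to Haar measure lies in $E_G$. Because $h$ and $u$ are invariant, $\Phi'(u)g_*\phi=\Phi'(u)\phi$ for all $g$. Thus $\Phi'(u)\phi=\Phi'(u)\bar\phi=0$, that is,
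\[
M\int\nabla u\cdot\nabla\phi=\int h\,u^{p-1}\phi\qquad\text{for all }\phi\in E.
\]
Therefore $u_0:=M^{-1/(p-2)}u$ solves \eqref{P}.
\end{proof}

\begin{remark}
Like the mountain pass solution of \cite{Sch}, $u_0$ has least energy among invariant solutions. Indeed, any solution $w\in E_G$ of \eqref{P} satisfies $\|w\|^2=J(w)\le M\|w\|^p$, whence
\[
I(w)=\Big(\frac12-\frac1p\Big)\|w\|^2\ge\Big(\frac12-\frac1p\Big)M^{-\frac2{p-2}}=I(u_0).
\]
\end{remark}

\end{document}
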